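\documentclass[a4paper,fleqn,10pt]{scrartcl}
\usepackage{amsmath,amsthm,amsfonts,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\IR}{\mathbf{R}}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\dvol}{\,\mathrm{d}V}
\newcommand{\Ac}{\mathring{A}}
\newcommand{\nabS}{\nabla^{\Sigma}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}

\title{A short proof of the refined position estimate for surfaces of Willmore type}
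\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In this paper we give a short proof of Metzger's theorem that, at
  the center of mass of a small area constrained Willmore surface, the
  gradient of the ambient scalar curvature is bounded by a multiple of
  the area. We move the surface along a vector field which solves
  Killing's equation up to a quadratic error. For this variation no
  expansion of the curvature of the surface is needed. We also
  determine how the constant depends on the ambient metric.
\end{abstract}

\section{Introduction}
Consider a smooth, closed, two-sided surface $\Sigma$ immersed in a
Riemannian $3$-manifold $(M,g)$. We write $\gamma$, $\nu$, $A$ and $H$
for its induced metric, unit normal, second fundamental form and mean
curvature, and $\Ac=A-\frac12H\gamma$. Its Willmore energy and its area
radius are
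\begin{equation*}
  \CW(\Sigma)=\frac14\int_\Sigma H^2\dmu
  \quad\text{and}\quad
  R=\sqrt{|\Sigma|/4\pi}.
\end{equation*}
The surface is \emph{of Willmore type} if, for some $\lambda\in\IR$, it
solves
\begin{equation}
  \label{eq:EL}
  \Delta H+H|\Ac|^2+H\Ric(\nu,\nu)+\lambda H=0,
\end{equation}
the Euler-Lagrange equation of $\CW$ at fixed area. As in
\cite{LM13,M}, the manifold has \emph{$C_B$-bounded geometry} if it is
complete, its injectivity radius is at least $C_B^{-1}$, and
$|\Rm|+|\nabla\Rm|\leq C_B$.

The location of small solutions of \eqref{eq:EL} is governed by the
scalar curvature $\Sc$ of $g$. Lamm and Metzger \cite{LM10,LM13} showed
that $|\nabla\Sc|\leq CR$ on small spheres of Willmore type with energy
close to $4\pi$. Laurain and Mondino \cite{LaMo} obtained concentration
at critical points of $\Sc$ for energies uniformly below $8\pi$.
Conversely, such spheres foliate a punctured neighborhood of each
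non-degenerate critical point, by work of Ikoma, Malchiodi and Mondino
\cite{IMM} and of Lamm, Metzger and Schulze \cite{LMS20}.

Metzger \cite[Theorems 1.4 and 7.1]{M} gained one power of $R$ by
evaluating $\nabla\Sc$ at the center of mass. We prove his theorem in
the following form, where $\CB_r(p)$ denotes a geodesic ball.

\begin{theorem}
  \label{thm:main}
  For each $C_B$ there are $a_0,C\in(0,\infty)$ such that the following
  holds. Suppose that $(M^3,g)$ has $C_B$-bounded geometry and that
  $\Sigma$ solves \eqref{eq:EL} with $|\Sigma|\leq a_0$ and
  $\CW(\Sigma)\leq4\pi+a_0$. Then $\Sigma$ is an embedded sphere and
  encloses a point $p_0$ with these properties:
  \begin{enumerate}[i)]
  \item $|\dist(p_0,x)-R|\leq CR^3$ and
    $\dist(p_0,x)<\frac34\diam(\Sigma)$ for every $x\in\Sigma$,
  \item $\int_\Sigma y^\alpha\dmu=0$ in normal coordinates $y$ centered
    at $p_0$,
  \item $|\nabla\Sc(p_0)|\leq(C+\Lambda)R^2$, where
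    $\Lambda=\sup_{\CB_R(p_0)}|\nabla^3\Sc|$.
  \end{enumerate}
  In particular $|\nabla\Sc(p_0)|\leq C(M,g)|\Sigma|$ if $M$ is compact
  or, more generally, if $\nabla^3\Sc$ is bounded.
\end{theorem}

The statements in \cite{M} do not mention $\Lambda$, but the proof there
uses a bound for it when $\nabla\Sc$ is expanded with remainder $O(R^2)$
\cite[Section 7.3]{M}. This cannot be avoided. In
section~\ref{sec:example} we give a non-compact manifold of bounded
geometry on which the estimate without $\Lambda$ fails for every
constant.

The two applications in \cite[Corollaries 1.5 and 1.6]{M} follow as
stated there.

\begin{corollary}
  \label{cor:inside}
  Let $(M^3,g)$ be compact. If $\Sc$ is a Morse function and $a_0$ is
  small enough, then each surface as in Theorem~\ref{thm:main} encloses
  exactly one critical point of $\Sc$. If the global maxima of $\Sc$ are
  non-degenerate, then each minimizer of $\CW$ with sufficiently small
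  prescribed area encloses exactly one of them.
\end{corollary}

Let us explain the simplification. Following \cite{LMS11,LM10,M}, we
split $\CW$ into $\frac12\int|\Ac|^2$ and an integral of the Einstein
tensor, and we translate $\Sigma$. The term containing $\nabla\Sc$ has
size $R^2$, so all others have to be $O(R^4)$. Translation by a
coordinate vector field changes the metric at the rate $O(R)$, which
leaves error terms one order too large. In \cite{M}, where the speed is
also weighted by $H^{-1}$, these terms are evaluated. This takes an
$L^\infty$-estimate for $\Ac$, the leading order terms of $\nabla H$,
$\nabla^2H$ and $\Ac$, and a parity argument for each resulting
integral.

We instead use a vector field $X$ with $L_Xg=O(R^2)$. Then the large
error terms never appear, and the remaining ones are controlled by the
Cauchy-Schwarz inequality. Such fields are known in general relativity.
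Up to second order, ours is one of the Killing-type Jacobi fields of
Dixon \cite{D} and Harte \cite[Section 2]{H}. What is new here is their
use for the position estimate.

Section~\ref{sec:prelim} contains the a priori estimates. They are due
to Lamm and Metzger \cite{LM10,LM13} and are quoted in \cite{M}. We
include a short proof, valid for any genus, so that nothing about
solutions of \eqref{eq:EL} is taken for granted in
Theorem~\ref{thm:main}. In section~\ref{sec:center} we choose $p_0$.
The new argument is in sections~\ref{sec:killing}
and~\ref{sec:position}. Corollary~\ref{cor:inside} is derived in
section~\ref{sec:inside}, and section~\ref{sec:example} contains the
example.

\section{Preliminaries}
\label{sec:prelim}
Until the end of section~\ref{sec:position}, $M$ and $\Sigma$ satisfy
the hypotheses of Theorem~\ref{thm:main}. The constants $C$, and those
in the $O$-notation, depend only on $C_B$. We decrease $a_0\leq1$
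finitely many times. We write $\bar u$ for the mean value of a function
$u$ on $\Sigma$ and use the \emph{averaged} norms
\begin{equation*}
  \|u\|_q=\Big(\frac1{|\Sigma|}\int_\Sigma|u|^q\dmu\Big)^{1/q}.
\end{equation*}
The connections of $M$ and $\Sigma$ are $\nabla$ and $\nabS$. Our signs
are $A(v,w)=g(\nabla_v\nu,w)$ and
$\Rm(v,w)=\nabla^2_{v,w}-\nabla^2_{w,v}$.

In normal coordinates $y$ around a point of $M$, let $r=|y|$ and
$Z=y^\alpha\partial_\alpha=\frac12\nabla r^2$. On a ball whose radius
depends only on $C_B$ we have the standard estimates
\begin{equation}
  \label{eq:normal}
  g_{\alpha\beta}=\delta_{\alpha\beta}+O(r^2),\qquad
  \Gamma_{\alpha\beta}^\sigma=O(r),\qquad
  \nabla Z=\Id+O(r^2).
\end{equation}
The Einstein tensor $G=\Ric-\frac12\Sc g$ satisfies $\Div G=0$ and
$\tr G=-\frac12\Sc$. The Gauss curvature of $\Sigma$ is
$K=\frac14H^2-\frac12|\Ac|^2-G(\nu,\nu)$, so by the Gauss-Bonnet theorem
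\begin{equation}
  \label{eq:split}
  \CW=2\pi\chi(\Sigma)+\tfrac12\CU+\CV,\qquad
  \CU=\int_\Sigma|\Ac|^2\dmu,\qquad
  \CV=\int_\Sigma G(\nu,\nu)\dmu.
\end{equation}
We also use Simon's diameter bound \cite{Si} in the form of
\cite[Lemma 2.5]{LM13}: every closed connected surface $\Sigma'$ in $M$
satisfies
\begin{equation}
  \label{eq:diam}
  \diam(\Sigma')\leq C\big(|\Sigma'|^{1/2}\CW(\Sigma')^{1/2}+|\Sigma'|\big).
\end{equation}

\subsection{Small surfaces of Willmore type are almost round}
The first lemma combines Simon's monotonicity identity \cite{Si} with a
blow-up. The use of dilations to bound $\lambda$ comes from \cite{LM13}.
A different blow-up argument, for spheres, is given in \cite{LaMo}.

\begin{lemma}
  \label{lem:round}
  Let $\eps>0$. If $a_0$ is small in terms of $\eps$ and $C_B$, then
  $(\Sigma,\gamma)$ is $2$-bi-Lipschitz to the round sphere of radius
  $R$, and $|RA-\gamma|\leq\eps$ for a suitable choice of $\nu$.
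\end{lemma}

\begin{proof}
  \emph{Step 1: Monotonicity.} Let $\Sigma'$ be a component of $\Sigma$,
  center normal coordinates at any $p\in\Sigma'$, and put $f=g(Z,\nu)$.
  By \eqref{eq:diam}, $r\leq CR$ on $\Sigma'$. From
  $|\nabS r|^2=1-f^2/r^2$ and \eqref{eq:normal} we get
  \begin{equation}
    \label{eq:lap}
    \tfrac12\Delta r^2=2-Hf+O(r^2),\qquad
    \Delta\log r=\tfrac18\big(H-4f/r^2\big)^2-\tfrac18H^2+O(1).
  \end{equation}
  Integrate the second identity outside small discs around the $N\geq1$
  preimages of $p$ and let the discs shrink. This gives
  \begin{equation*}
    4\pi N+\frac14\int_{\Sigma'}\big(H-4f/r^2\big)^2\dmu
    =\CW(\Sigma')+O(R^2).
  \end{equation*}
  Each component therefore has energy at least $3\pi$. Hence $\Sigma$ is
  connected, and
  \begin{equation}
    \label{eq:mono}
    \int_\Sigma\big(H-4f/r^2\big)^2\dmu\leq Ca_0
    \quad\text{for every center }p\in\Sigma.
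  \end{equation}

  \emph{Step 2: A rough bound for $\lambda$.} Let $m=\max|A|$. Since
  $3\leq R^2\|H\|_2^2\leq5$, we have $mR\geq1$. Moreover $|f|\leq CR$
  and $|\nabS f|\leq CmR$, and $\overline{Hf}\geq1$ by \eqref{eq:lap}.
  Testing \eqref{eq:EL} with $H$ and with $f$ yields
  \begin{equation*}
    R^2\|\nabS H\|_2^2\leq C(m^2+|\lambda|)
    \quad\text{and}\quad
    |\lambda|\leq CmR\|\nabS H\|_2+Cm^2.
  \end{equation*}
  Thus $|\lambda|\leq Cm^2$, and \eqref{eq:EL} gives
  $|\Delta H|\leq Cm^3$.

  \emph{Step 3: Blow-up.} Suppose that the lemma fails for surfaces
  $\Sigma_k\subset M_k$ with $a_0=1/k$. Multiply the metrics by
  $m_k^2\to\infty$ and choose base points $x_k$ where $|A|$ is maximal.
  In harmonic coordinates the ambient metrics converge in
  $C^{1,\alpha}_{\mathrm{loc}}$ to that of $\IR^3$
  \cite[Chapter 11]{P}. Now $|A|\leq1$, so near each of its points
  $\Sigma_k$ is a graph over a disc of fixed size with bounded
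  $C^2$-norm. As $H$ and $\Delta H$ are bounded, interior estimates
  bound $H$ in $C^{0,\alpha}$. Schauder estimates for the mean curvature
  equation then bound the graphs in $C^{2,\alpha}$. A subsequence of the
  pointed immersions $(\Sigma_k,x_k)$ thus converges in
  $C^2_{\mathrm{loc}}$ to a complete connected immersed surface $(S,x)$
  in $\IR^3$ with $|A(x)|=1$.

  Let $p\in S$ and apply \eqref{eq:mono} with centers $p_k\to p$. The
  integral is scale invariant. The functions $r^2$ converge locally
  uniformly and have bounded Hessians, so they converge in
  $C^1_{\mathrm{loc}}$. Hence the integrand vanishes on $S$ away from
  $p$. Evaluating it at $x$ shows that
  \begin{equation*}
    H(x)\,|x-p|^2=4\langle x-p,\nu(x)\rangle
    \quad\text{for all }p\in S.
  \end{equation*}
  As an equation for $p$ this describes a plane or a round sphere, and
  $|A(x)|=1$ excludes the plane. Being complete, $S$ covers the sphere
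  and so equals it. Since $S$ is compact and $\Sigma_k$ is connected,
  the whole of $\Sigma_k$ converges to $S$ in $C^2$. The assertions of
  the lemma are scale invariant, so they hold for large $k$ in the
  subsequence. This is a contradiction.
\end{proof}

In particular, the Sobolev inequalities of the round sphere carry over
to Lipschitz functions $u$ on $\Sigma$:
\begin{equation}
  \label{eq:sobolev}
  \|u-\bar u\|_4\leq CR\|\nabS u\|_2,\qquad
  \sup_\Sigma|u-\bar u|\leq CR\|\nabS u\|_4.
\end{equation}

\subsection{A priori estimates}
\begin{proposition}[cf.\ \cite{LM10,LM13}]
  \label{prop:apriori}
  We have
  \begin{equation*}
    |A|\leq C/R,\qquad
    |\lambda|+\|\nabS A\|_2\leq C,\qquad
    \|\Ac\|_2\leq\|A-\gamma/R\|_4\leq CR.
  \end{equation*}
\end{proposition}

\begin{proof}
  Apply Lemma~\ref{lem:round} with some $\eps\leq\frac1{10}$. Then
  $|A|\leq2/R$, $|\Ac|\leq\eps/R$, $1\leq RH\leq3$ and $2K\geq R^{-2}$.
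  Integrating \eqref{eq:EL} gives $|\lambda|\leq C+C\|\Ac\|_2^2$.
  Integration by parts and \eqref{eq:sobolev} give
  $\|\nabS H\|_2\leq CR\|\Delta H\|_2$. Using \eqref{eq:EL} once more,
  we obtain
  \begin{equation}
    \label{eq:gradH}
    |\lambda|+\|\nabS H\|_2\leq C+C\eps R^{-1}\|\Ac\|_2,
  \end{equation}
  with $C$ independent of $\eps$. The Bochner formula for trace free
  symmetric tensors on a surface and the Codazzi equation read
  \begin{equation*}
    \int_\Sigma|\nabS\Ac|^2+2K|\Ac|^2\dmu
    =2\int_\Sigma|\Div_\Sigma\Ac|^2\dmu,\qquad
    \Div_\Sigma\Ac=\tfrac12\nabS H+O(1).
  \end{equation*}
  Together with \eqref{eq:gradH} they imply
  \begin{equation*}
    \|\nabS\Ac\|_2+R^{-1}\|\Ac\|_2\leq C+C\eps R^{-1}\|\Ac\|_2.
  \end{equation*}
  Fix $\eps$ so that the last term can be absorbed. Then
  $\|\Ac\|_2\leq CR$ and $|\lambda|+\|\nabS A\|_2\leq C$.

  Now \eqref{eq:split} gives $\CW=4\pi+O(R^2)$, that is
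  $\|H\|_2=2/R+O(R)$. Since $\|H-\bar H\|_2\leq CR$, also
  $\bar H=2/R+O(R)$, and so $\|A-\gamma/R\|_2\leq CR$. The first
  inequality in \eqref{eq:sobolev} with $u=|A-\gamma/R|$ gives the
  $L^4$-bound.
\end{proof}

\section{The center of mass}
\label{sec:center}
As in \cite[Section 3]{M}, we let $p_0$ be a minimum point of
$w(p)=\int_\Sigma\dist(p,x)^2\dmu(x)$. This is the Riemannian center of
mass, see \cite{K}. Comparison with $w(p)$ for $p\in\Sigma$ shows that
$\dist(p_0,\Sigma)\leq\diam(\Sigma)$, so $\Sigma\subset\CB_{CR}(p_0)$.
From now on $y$, $r$ and $Z$ refer to $p_0$. The gradient of $w$ at
$p_0$ is $-2\int_\Sigma y\dmu$, which proves part~ii) of
Theorem~\ref{thm:main}.

\begin{lemma}
  \label{lem:center}
  On $\Sigma$ we have $|Z-R\nu|\leq CR^3$.
\end{lemma}

\begin{proof}
  Let $u^\alpha=y^\alpha-R\nu^\alpha$. For a unit tangent vector $v$,
  \eqref{eq:normal} gives
  $\mathrm{d}u^\alpha(v)=(v-R\nabla_v\nu)^\alpha+O(R^2)$. Hence
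  $\|\nabS u^\alpha\|_4\leq CR^2$ by Proposition~\ref{prop:apriori}, and
  $u^\alpha$ differs from its mean value by $O(R^3)$ by
  \eqref{eq:sobolev}. The mean value of $y^\alpha$ is zero. That of
  $\nu^\alpha$ is $O(R^2)$, because $\nu$ and $\mathrm{d}\mu$ agree with
  their Euclidean counterparts up to relative errors $O(R^2)$, and the
  Euclidean normal of a closed surface integrates to zero.
\end{proof}

It follows that $|r-R|\leq CR^3$ and $g(Z,\nu)>0$ on $\Sigma$. The map
$y/|y|:\Sigma\to S^2$ is thus a local diffeomorphism, hence a
diffeomorphism. So $\Sigma$ is an embedded radial graph. It bounds a
region $\Omega$ with outer normal $\nu$, and
\begin{equation}
  \label{eq:Omega}
  \CB_{R-CR^3}(p_0)\subset\Omega\subset\CB_{R+CR^3}(p_0).
\end{equation}
A geodesic through $p_0$ meets $\Sigma$ on both sides of $p_0$, so
$\diam(\Sigma)\geq2R-CR^3$. For small $a_0$ this proves part~i).

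\section{An almost Killing field}
\label{sec:killing}
All estimates in this section hold on $\CB_{2R}(p_0)$, and $u,v,w$
denote unit vectors. Fix a unit vector $b\in T_{p_0}M$ and extend it to
a vector field $B$ by parallel transport along radial geodesics. Define
a skew-symmetric endomorphism field $P$ and a vector field $X$ by
\begin{equation*}
  P=\Rm(Z,B),\qquad X=B+\tfrac12PZ.
\end{equation*}

\begin{lemma}
  \label{lem:killing}
  The endomorphism $Q$ given by $Qv=\nabla_vX-Pv$ satisfies $Q=O(R^2)$.
  The Lie derivatives of the metric and of the connection satisfy
  \begin{equation*}
    L_Xg=O(R^2),\qquad (L_X\nabla)(v,w)=(\nabla_vQ)w+O(R).
  \end{equation*}
\end{lemma}

\begin{proof}
  Since $B$ is parallel along all the geodesics $c(t)=ty$,
  differentiation with respect to $y^\alpha$ gives
  $\nabla_{\dot c}(t\nabla_{\partial_\alpha}B)
  =t\Rm(\dot c,\partial_\alpha)B$.
  By \eqref{eq:normal} and the bounds on $\Rm$ and $\nabla\Rm$, the
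  covariant derivative of $\Rm(\dot c,\partial_\alpha)B$ along $c$ is
  $O(R^2)$. Integration over $t\in[0,1]$ yields the first of the
  formulas
  \begin{equation}
    \label{eq:BP}
    \nabla_vB=\tfrac12\Rm(Z,v)B+O(R^2),\qquad
    \nabla_vP=\Rm(v,B)+O(R).
  \end{equation}
  The second follows from the product rule. By the first Bianchi
  identity,
  \begin{equation*}
    \nabla_vX=\tfrac12\big(\Rm(Z,v)B+\Rm(v,B)Z+\Rm(Z,B)v\big)+O(R^2)
    =Pv+O(R^2).
  \end{equation*}
  Thus $Q=O(R^2)$, and $L_Xg=O(R^2)$ because $P$ is skew. In the general
  formula
  \begin{equation*}
    (L_X\nabla)(v,w)=\nabla^2_{v,w}X+\Rm(X,v)w
    =(\nabla_vQ)w+(\nabla_vP)w+\Rm(X,v)w
  \end{equation*}
  the last two terms cancel up to $O(R)$ by \eqref{eq:BP}.
\end{proof}

\begin{lemma}
  \label{lem:einstein}
  We have $L_XG=T+O(R^2)$ for a symmetric tensor $T$ with
  \begin{equation*}
    T=O(1),\qquad \tr T=-\tfrac12g(\nabla\Sc,B),\qquad \Div T=O(R).
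  \end{equation*}
\end{lemma}

\begin{proof}
  Let $T(u,w)=(\nabla_BG)(u,w)+G(Pu,w)+G(u,Pw)$. This is the formula for
  $L_XG$ with $X$ and $\nabla X$ replaced by $B$ and $P$, which causes
  an error $O(R^2)$. Clearly $T$ is bounded. The terms containing the
  skew endomorphism $P$ are trace free, which gives $\tr T$. By
  \eqref{eq:BP} and the Ricci identity,
  \begin{align*}
    (\nabla_vT)(u,w)
    &=(\nabla^2_{v,B}G)(u,w)+G(\Rm(v,B)u,w)+G(u,\Rm(v,B)w)+O(R)\\
    &=(\nabla^2_{B,v}G)(u,w)+O(R).
  \end{align*}
  Contracting $v$ with $u$ gives $\Div T=\nabla_B\Div G+O(R)=O(R)$.
\end{proof}

\section{The position estimate}
\label{sec:position}
Let $\Phi_t$ be the local flow of $X$, and let $\delta$ denote the
derivative at $t=0$ along the surfaces $\Phi_t(\Sigma)$. By
\eqref{eq:EL} and \eqref{eq:split},
\begin{equation}
  \label{eq:balance}
  \tfrac12\delta\CU+\delta\CV=\delta\CW=\tfrac12\lambda\,\delta|\Sigma|.
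\end{equation}
We compute these variations by keeping $\Sigma$ fixed and replacing $g$
by $\Phi_t^*g$. The variations of $\gamma$, $\nu$ and $\mathrm{d}\mu$
are algebraic in $L_Xg$, so Lemma~\ref{lem:killing} gives
\begin{equation}
  \label{eq:first}
  \delta\gamma=O(R^2),\qquad \delta\nu=O(R^2),\qquad
  \delta(\mathrm{d}\mu)=O(R^2)\dmu.
\end{equation}
Since $|\lambda|\leq C$, the right hand side of \eqref{eq:balance} is
$O(R^4)$.

\subsection{The variation of $\CU$}
For tangent fields $v,w$ we have $A(v,w)=-g(\nabla_vw,\nu)$. The
one-form $g(\cdot,\nu)$ changes only by a normalizing factor, and
therefore
\begin{equation*}
  \delta A(v,w)=\tfrac12(L_Xg)(\nu,\nu)A(v,w)-g\big((L_X\nabla)(v,w),\nu\big).
\end{equation*}
Define a one-form on $\Sigma$ by $\eta(w)=g(Qw,\nu)$. Then
$\eta=O(R^2)$, and for unit tangent vectors
$(\nabS_v\eta)(w)=g((\nabla_vQ)w,\nu)+O(|A||Q|)$. As $|A|\leq C/R$,
Lemma~\ref{lem:killing} shows that
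\begin{equation*}
  \delta A=-\nabS\eta+O(R).
\end{equation*}
By \eqref{eq:first},
$\delta(|\Ac|^2\dmu)=\big(2\langle\Ac,\delta A\rangle+O(R^2|A||\Ac|)\big)\dmu$.
We integrate by parts once and use Proposition~\ref{prop:apriori}:
\begin{equation}
  \label{eq:dU}
  |\delta\CU|\leq C|\Sigma|\big(R^2\|\nabS\Ac\|_2+R\|\Ac\|_2\big)\leq CR^4.
\end{equation}

\subsection{The variation of $\CV$}
The Einstein tensor of $\Phi_t^*g$ is $\Phi_t^*G$. Hence
\eqref{eq:first} and Lemmas~\ref{lem:einstein} and~\ref{lem:center} give
\begin{equation*}
  \delta\CV=\int_\Sigma T(\nu,\nu)\dmu+O(R^4)
  =\frac1R\int_\Sigma T(Z,\nu)\dmu+O(R^4).
\end{equation*}
We apply the divergence theorem, as in the Pohozaev-Schoen identity
\cite{Sch}. Since
\begin{equation*}
  \Div\big(T(Z,\cdot)\big)=(\Div T)(Z)+\langle T,\nabla Z\rangle
  =\tr T+O(R^2),
\end{equation*}
the result is
\begin{equation}
  \label{eq:dV}
  \delta\CV=-\frac1{2R}\int_\Omega g(\nabla\Sc,B)\dvol+O(R^4).
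\end{equation}

\subsection{The conclusion}
Put $\varphi=g(\nabla\Sc,B)$. Equations \eqref{eq:balance},
\eqref{eq:dU} and \eqref{eq:dV} show that
$\int_\Omega\varphi\dvol=O(R^5)$. As $|\varphi|\leq C$, we may use
\eqref{eq:Omega} and \eqref{eq:normal} to replace $\Omega$ by a ball and
$\mathrm{d}V$ by Lebesgue measure:
\begin{equation*}
  \int_{|y|<R}\varphi\,\mathrm{d}y=O(R^5).
\end{equation*}
Because $B$ is radially parallel, Taylor's formula along radial
geodesics gives
\begin{equation*}
  \big|\varphi(y)-g(\nabla\Sc(p_0),b)-\nabla^2\Sc(p_0)(y,b)\big|
  \leq\tfrac12\Lambda|y|^2.
\end{equation*}
The linear term integrates to zero over the ball, and so
$|g(\nabla\Sc(p_0),b)|\leq(C+\Lambda)R^2$. This holds for every unit
vector $b$, which proves part~iii) and with it
Theorem~\ref{thm:main}. \qed

\section{The proof of Corollary~\ref{cor:inside}}
\label{sec:inside}
The deduction is that of \cite[Section 8]{M}. Let $\CC$ be the set of
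critical points of $\Sc$ in the first case, and the set of its global
maxima in the second. By non-degeneracy $\CC$ is finite, and
$|\nabla\Sc|\geq c\dist(\cdot,\CC)$ on a neighborhood $U$ of $\CC$ for
some $c>0$. In the first case compactness allows $U=M$. In the second
case, the minimizers of area $a$ have energy at most $4\pi+Ca$ and
approach $\CC$ as $a\to0$ \cite[Theorem 1.1 and Corollary 5.6]{LM13}.

In both cases Theorem~\ref{thm:main} therefore applies with $p_0\in U$,
and it gives $\dist(p_0,\CC)\leq C(M,g)R^2$. For small $R$, the first
inclusion in \eqref{eq:Omega} shows that $\Omega$ contains a point of
$\CC$, and the second shows that it contains only one. \qed

\section{The dependence on $\nabla^3\Sc$}
\label{sec:example}
Choose $\phi\in C_c^\infty(\{|x|<1\})$ with $\phi(x)=x_1^3$ for
$|x|\leq\frac34$. For $k\geq1$ let $R_k=2^{-k}$ and $z_k=(3k,0,0)$. For
$s\in\{4,5\}$ define a metric on $\IR^3$ by
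\begin{equation*}
  g=e^{2u}g^E,\qquad
  u(x)=\sum_{k\geq1}R_k^s\,\phi\Big(\frac{x-z_k}{R_k}\Big),
\end{equation*}
where $g^E$ is the Euclidean metric. The derivatives of $u$ up to order
$s$ are bounded. Hence $g$ has $C_B$-bounded geometry for some $C_B$,
and $\nabla^j\Rm$ is bounded for $j\leq s-2$. Near the sphere
$\Sigma_k=\{|x-z_k|=R_k\}$ the metric is Euclidean. So $\Sigma_k$ solves
\eqref{eq:EL} with $\lambda=0$, and it has energy $4\pi$ and area radius
$R_k$.

Let $p_k$ be any point enclosed by $\Sigma_k$ such that
$\dist(p_k,x)<\frac34\diam(\Sigma_k)$ for all $x\in\Sigma_k$. Distances
inside $\Sigma_k$ are Euclidean up to a factor $1+o(1)$, so
$|p_k-z_k|\leq(\frac12+o(1))R_k$. For large $k$ we thus have
$u=R_k^{s-3}(x_1-3k)^3$ near $p_k$. From
$\Sc=-e^{-2u}(4\Delta_Eu+2|\mathrm{d}u|_E^2)$ we obtain
\begin{equation*}
  |\nabla\Sc(p_k)|=(24+o(1))R_k^{s-3}.
\end{equation*}
For $s=4$ the quotient $|\nabla\Sc(p_k)|/|\Sigma_k|$ tends to infinity.
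So $\Lambda$ cannot be dropped from Theorem~\ref{thm:main}, even if
$\nabla^2\Rm$ is bounded and $C$ may depend on $(M,g)$. For $s=5$ the
tensor $\nabla^3\Sc$ is bounded, and the example shows that the power
$R^2$ is optimal.

\begin{thebibliography}{99}
\bibitem{D} W.~G. Dixon. Dynamics of extended bodies in general
  relativity. I. Momentum and angular momentum. \emph{Proc. Roy. Soc.
    London Ser. A}, 314:499--527, 1970.
\bibitem{H} A.~I. Harte. Approximate spacetime symmetries and
  conservation laws. \emph{Classical Quantum Gravity}, 25:205008, 2008.
  arXiv:0805.4259.
\bibitem{IMM} N.~Ikoma, A.~Malchiodi, and A.~Mondino. Foliation by
  area-constrained Willmore spheres near a non-degenerate critical point
  of the scalar curvature. arXiv:1806.00390.
\bibitem{K} H.~Karcher. Riemannian center of mass and mollifier
  smoothing. \emph{Comm. Pure Appl. Math.}, 30:509--541, 1977.
\bibitem{LM10} T.~Lamm and J.~Metzger. Small surfaces of Willmore type
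  in Riemannian manifolds. \emph{Int. Math. Res. Not.},
  2010(19):3786--3813. arXiv:0909.0590.
\bibitem{LM13} T.~Lamm and J.~Metzger. Minimizers of the Willmore
  functional with a small area constraint. \emph{Ann. Inst. H.
    Poincar\'e Anal. Non Lin\'eaire}, 30:497--518, 2013.
\bibitem{LMS11} T.~Lamm, J.~Metzger, and F.~Schulze. Foliations of
  asymptotically flat manifolds by surfaces of Willmore type.
  \emph{Math. Ann.}, 350:1--78, 2011.
\bibitem{LMS20} T.~Lamm, J.~Metzger, and F.~Schulze. Local foliation of
  manifolds by surfaces of Willmore type. \emph{Ann. Inst. Fourier},
  70:1639--1662, 2020.
\bibitem{LaMo} P.~Laurain and A.~Mondino. Concentration of small
  Willmore spheres in Riemannian 3-manifolds. \emph{Anal. PDE},
  7:1901--1921, 2014.
\bibitem{M} J.~Metzger. Refined position estimates for surfaces of
  Willmore type in Riemannian manifolds. arXiv:1908.11577.
\bibitem{P} P.~Petersen. \emph{Riemannian Geometry}. Springer, third
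  edition, 2016.
\bibitem{Sch} R.~Schoen. The existence of weak solutions with prescribed
  singular behavior for a conformally invariant scalar equation.
  \emph{Comm. Pure Appl. Math.}, 41:317--392, 1988.
\bibitem{Si} L.~Simon. Existence of surfaces minimizing the Willmore
  functional. \emph{Comm. Anal. Geom.}, 1:281--326, 1993.
\end{thebibliography}
\end{document}
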